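\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oQ}{\overline{Q}}

\begin{document}

\title[A short proof of the intrinsic Harnack inequality]{A short proof of the intrinsic Harnack inequality for non-homogeneous parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the forward-in-time intrinsic Harnack inequality of Arya and Julin for parabolic equations in non-divergence form with a non-homogeneous gradient term. The only results we quote are the Aleksandrov--Bakelman--Pucci maximum principle for the Pucci equation and Vitali's covering lemma. Arya's backward-in-time inequality, on which the original proof rests, is obtained as a by-product, and so are the H\"older estimate and the Harnack estimate on global scale.
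\end{abstract}
\maketitle

\section{Introduction and the statement of the main results}

This note concerns solutions of
\begin{equation}\label{maineq}
F(D^2u,Du,x,t)-u_t=0,
\end{equation}
where $F$ is uniformly elliptic with constants $0<\lambda\le\Lambda$ and $|F(0,\xi,x,t)|\le\phi(|\xi|)$. On the function $\phi:[0,\infty)\to[0,\infty)$, written as $\phi(t)=\eta(t)t$, we make the assumptions of \cite{J,A,AJ}:
\begin{enumerate}
\item[(P1)] $\phi$ is increasing and is locally Lipschitz in $(0,\infty)$, while $\eta\ge1$ is nonincreasing on $(0,1)$ and nondecreasing on $[1,\infty)$;
\item[(P2)] $\dfrac{t\eta'(t)}{\eta(t)}\log\eta(t)\to0$ as $t\to\infty$;
\item[(P3)] $\eta(st)\le\Lambda_0\eta(s)\eta(t)$ for some constant $\Lambda_0$ and all $s,t>0$.
\end{enumerate}

For linear $\phi$ the Harnack inequality is due to Krylov and Safonov \cite{KS}, and to L.~Wang \cite{W} for viscosity solutions. See \cite{IS} for an exposition and \cite{Sen} for a recent proof of the weak Harnack inequality in that case. Under (P1)--(P3) the elliptic problem was solved by Julin \cite{J}. In the parabolic problem the size of the cubes has to depend on the solution. Arya \cite{A} proved a backward-in-time inequality of this intrinsic kind, and Arya and Julin \cite{AJ} deduced the forward-in-time inequality from it by a continuity argument. This is the only earlier proof we know of, and most of its work lies in \cite{A}: a measure estimate for the non-homogeneous equation, stacks of cubes adapted to $\eta$, a Calder\'on--Zygmund argument leading to an intrinsic $L^\eps$ estimate, and an estimate for subsolutions.

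We avoid all measure estimates for the non-homogeneous equation. Instead we find a small ball, of radius $r$, in which $u\ge r^{-2q}$, and carry this bound forward in time by an explicit barrier. The point is that both steps tolerate the gradient term $|Du|^{1+\delta}$ with $\delta=1/(2q+1)$, because this term is invariant under the scaling with length $r$ and height $r^{-2q}$. The conditions (P1)--(P3) serve only to bound the rescaled $\phi$ by such a power.

The individual devices are known. The choice of the ball and the form of the barrier go back to \cite{KS}. Deriving a Harnack inequality from a H\"older estimate and a barrier is DiBenedetto's method for the $p$-parabolic equation \cite[Chapter VI]{Di}, and our stopping rule is a discrete form of the one in \cite{Di,DGV}. The H\"older estimate we need is classical too. We include its proof, which uses the usual exponential substitution and the growth lemma of \cite{KS}. For the growth lemma we combine the covering by forward paraboloids of Y.~Wang \cite{YW}, which follows Savin \cite{Sa}, with De Giorgi's summation over disjoint layers between level sets \cite{DG}.

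\subsection{Statement of the main results}

As in \cite{AJ}, we work with the extremal inequalities implied by \eqref{maineq}. By a \emph{solution} we mean a continuous function which satisfies
\begin{equation}\label{ext}
P^-_{\lambda,\Lambda}(D^2u)-u_t\le\phi(|Du|)
\qquad\text{and}\qquad
P^+_{\lambda,\Lambda}(D^2u)-u_t\ge-\phi(|Du|)
\end{equation}
in the viscosity sense. The notation is explained in Section \ref{s:n}. A constant is called \emph{universal} when it is determined by $n,\lambda,\Lambda$ and $\phi$.

We begin with a Harnack inequality at unit scale for power growth. It requires no a priori bound on $u$.

\begin{thrm}\label{thm:power}
There are $\eps,\delta\in(0,\frac12]$ and $H>1$, depending only on $n,\lambda,\Lambda$, with the following property. Let $\frac12\le T\le1$, and let $u\ge0$ be a solution of \eqref{ext} in $\{|x|_\infty<2\}\times(-4,T]$ with $\phi(p)$ replaced by $\eps(1+p^{1+\delta})$. If $u(0,0)\ge H$, then $u(x,T)>1$ whenever $|x|_\infty\le1$.
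\end{thrm}

This does not conflict with the counterexample for power growth in \cite[Theorem 1.1]{AJ}, where the ellipticity constants are chosen after the power.

Rescaling gives our goal, which is \cite[Theorem 1.2]{AJ}. Fix any $c_n\in(0,1]$ and set
\[
A^+_\rho(x_0,t_0)=\Big\{(x,t):\ |x-x_0|_\infty<\frac{\rho c_n}{2},\ \ \rho^2-\frac{(\rho c_n)^2}{2}<t-t_0\le\rho^2-\frac{(\rho c_n)^2}{4}\Big\}.
\]

\begin{thrm}\label{thm:main}
There is a universal constant $C$ with the following property. Let $u\ge0$ be a solution of \eqref{ext} in $Q_2$ with $u(x_0,t_0)>0$. If
\[
0<\rho\le\frac{u(x_0,t_0)}{C\big(\phi(u(x_0,t_0))+u(x_0,t_0)\big)}
\]
and $Q_{2\rho}(x_0,t_0)\cup A^+_\rho(x_0,t_0)\subset Q_2$, then
\begin{equation}\label{forward}
u(x_0,t_0)\le C\inf_{A^+_\rho(x_0,t_0)}u.
\end{equation}
Moreover, in \eqref{forward} one may replace $C$ by $H$, which does not depend on $\phi$.
\end{thrm}

The same argument recovers the main theorem of \cite{A} and Theorems 1.3 and 1.4 of \cite{AJ}. Below, $\eta(0)$ stands for $\eta(0+)\in[1,\infty]$.

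\begin{cor}\label{cor}
There are universal constants $C$ and $\beta\in(0,1)$ for which the following hold.
\begin{itemize}
\item[(i)] If $u>0$ solves \eqref{ext} in $Q_2$ and $0<\rho\le\frac1{C\eta(u(0,0))}$, then $u(x,t)\le Hu(0,0)$ for $|x|_\infty\le\rho$ and $-\rho^2\le t\le-\rho^2/2$.
\item[(ii)] If $u$ is a bounded solution of \eqref{ext} in $Q_2$, then for $(x,t),(y,s)\in Q_1$
\[
|u(x,t)-u(y,s)|\le C\phi(\|u\|_{L^\infty(Q_2)})\,(|x-y|+|t-s|)^\beta .
\]
\item[(iii)] If $u\ge0$ solves \eqref{ext} in $Q_4(0,1)$, then there are $t_1,t_2\in\big[\frac1{C(\eta(u(0,0))+1)^2},1\big]$ with
\[
\int_{\inf_{B_1}u(\cdot,t_1)}^{\sup_{B_1}u(\cdot,-t_2)}\frac{ds}{\phi(s)}\le C.
\]
\end{itemize}
\end{cor}

Section \ref{s:n} contains the notation, the maximum principle and the rescaling. The results above are proved in Section \ref{s:proof}.

\section{Notations and Preliminaries}\label{s:n}

Points of $\R^n\times\R$ are written as $z=(x,t)$. We use $|x|$ for the Euclidean norm, $|x|_\infty$ for the maximum norm, $B_r(x)$ for the open Euclidean ball and $|E|$ for the Lebesgue measure of a set $E$. The parabolic cubes are
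\[
Q_r(x_0,t_0)=\{|x-x_0|_\infty<r\}\times(t_0-r^2,t_0],
\]
and the center is omitted when it is the origin. The Pucci operators $P^-(X)=P^-_{\lambda,\Lambda}(X)$ and $P^+(X)=P^+_{\lambda,\Lambda}(X)$ are the minimum and the maximum of $\operatorname{Tr}(aX)$ over symmetric matrices with $\lambda I\le a\le\Lambda I$. In particular,
\[
P^-(X)+P^-(Y)\le P^-(X+Y)\le P^-(X)+P^+(Y).
\]
Decreasing $\lambda$ weakens \eqref{ext}, so we assume that $\lambda\le1$. For the same reason we may replace $\phi(0)$ by $\phi(0+)$, so that $\phi$ is continuous.

\begin{dfn}
Let $f=f(p)\ge0$ be continuous on $[0,\infty)$. A continuous function $u$ on a cylinder $\Omega\times(t',t'']$ belongs to $\oS(f)$ if
\[
P^-(D^2\varphi(z))-\varphi_t(z)\le f(|D\varphi(z)|)
\]
whenever $\varphi\in C^2$ touches $u$ from below at $z$, that is, $\varphi(z)=u(z)$ and $\varphi\le u$ in some $Q_r(z)$. We write $u\in S(f)$ if both $u$ and $-u$ belong to $\oS(f)$.
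\end{dfn}

As usual, asking that $\varphi\le u$ in the whole cylinder gives the same class. Thus $S(\phi)$ is the class of solutions of \eqref{ext}. If $u\in\oS(f)$ and $A,\rho>0$, then
\begin{equation}\label{scale}
\frac{u(x_0+\rho x,t_0+\rho^2t)}{A}\in\oS(f_{A,\rho}),
\qquad\text{where}\quad f_{A,\rho}(p)=\frac{\rho^2}{A}f\Big(\frac{Ap}{\rho}\Big),
\end{equation}
and the same holds for $S(f)$.

We quote the parabolic Aleksandrov--Bakelman--Pucci maximum principle of Krylov and Tso in its version for viscosity solutions, see \cite{W} or \cite[Section 2.4]{IS}. Let $Z=B_1\times(-1,0]$ and let $f_0>0$ be a constant. If $v\in C(\overline Z)$ belongs to $\oS(f_0)$ in $Z$ and $v\ge0$ on the parabolic boundary of $Z$, then
\[
-\inf_Zv\le C(n,\lambda,\Lambda)\,f_0\,|\{v\le0\}\cap Z|^{\frac1{n+1}}.
\]
(The references have a contact set on the right, which is a subset of $\{v\le0\}$.) It has the following consequence, with $\mu=\mu(n,\lambda,\Lambda)>0$. If $M>0$ and $0\le w\in\oS(0)$ in a cylinder containing $\oQ_r(z)$, then
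\begin{equation}\label{abp}
w(z)\le M\quad\Longrightarrow\quad|\{w\le2M\}\cap Q_r(z)|\ge\mu r^{n+2}.
\end{equation}
Indeed, by scaling we may take $z=(0,0)$ and $r=M=1$. The maximum principle then applies to $v=w-2(1+t-|x|^2)$ with $f_0=4n\Lambda+2$, and we have $v(0,0)\le-1$ and $\{v\le0\}\subset\{w\le2\}$.

The next lemma reduces \eqref{ext} to power growth. It is a variant of the rescaling lemma in \cite{J}, and the bounds \eqref{eta} in its proof also appear there.

\begin{lemma}\label{lem:scaling}
Given $\eps,\delta\in(0,1)$, there is $L=L(\eps,\delta,\phi)\ge2$ such that
\[
\phi_{A,\rho}(p)\le\eps(1+p^{1+\delta})\qquad\text{for all }p\ge0,\ A>0\text{ and }0<\rho\le\frac1{L\eta(A)}.
\]
\end{lemma}

\begin{proof}
The function $h(s)=\log\eta(e^s)\ge0$ is locally Lipschitz, and (P2) says that $hh'\to0$ at $+\infty$. Hence $(h^2)'\le2$ a.e.\ on some half-line $[s_0,\infty)$. Integration gives $h(s)=O(\sqrt s)$ as $s\to\infty$, and $h(s+h(s))^2\le h(s)^2+2h(s)\le(h(s)+1)^2$ for $s\ge s_0$. Therefore
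\begin{equation}\label{eta}
\eta(t)\le Ct^\delta\quad\text{for }t\ge1,\qquad\qquad\eta(\phi(t))\le C\eta(t)\quad\text{for }t>0.
\end{equation}
For $t\le e^{s_0}$ the second bound comes from (P1), since $t\le\phi(t)\le\phi(e^{s_0})$ implies $\eta(\phi(t))\le\max\{\eta(t),\eta(\phi(e^{s_0}))\}$.

Put $\theta=\rho\eta(A)\le1/L$, so that $A/\rho=\phi(A)/\theta$. For $p\ge1$, (P3) and \eqref{eta} give
\[
\phi_{A,\rho}(p)=\rho p\,\eta\big(\phi(A)p/\theta\big)\le C\rho p\,\eta(A)(p/\theta)^\delta=C\theta^{1-\delta}p^{1+\delta}\le\eps p^{1+\delta}
\]
if $L$ is large. For $p\le1$ we then have $\phi_{A,\rho}(p)\le\phi_{A,\rho}(1)\le\eps$.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

Until the end of the proof of Theorem \ref{thm:power}, all constants depend only on $n,\lambda,\Lambda$. We start with the barrier, which fixes the exponent $\delta$.

\begin{lemma}\label{lem:barrier}
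There is $q\ge1$ such that the following holds with $\delta=\frac1{2q+1}$. Let
\[
|x_1|_\infty,|x_2|_\infty\le1,\qquad\tfrac12\le t_2-t_1\le2,\qquad0<r\le\tfrac12,
\]
and let $0\le w\in\oS(\lambda(1+p^{1+\delta}))$ in a cylinder containing $\{|x|_\infty<2\}\times[t_1,t_2]$. If $w(\cdot,t_1)\ge r^{-2q}$ in $B_r(x_1)$, then $w(x_2,t_2)>1$.
\end{lemma}

\begin{proof}
Let $b=(x_2-x_1)/(t_2-t_1)$, so that $|b|\le4\sqrt n$. For $t_1\le t\le t_2$ set
\[
y=x-x_1-(t-t_1)b,\qquad\sigma=r^2+\frac{t-t_1}{4},\qquad g=1-\frac{|y|^2}{\sigma},\qquad\psi=\sigma^{-q}g^2 .
\]
Since $\sigma<1$, the compact set $U=\{g\ge0,\ t_1\le t\le t_2\}$ lies in the domain of $w$. We have $D\psi=-4\sigma^{-q-1}gy$ and $D^2\psi=\sigma^{-q-1}(8\,y\otimes y/\sigma-4gI)$. Hence in $U$
\begin{align*}
P^-(D^2\psi)&\ge\sigma^{-q-1}\big(8\lambda(1-g)-4n\Lambda g\big),\\
\psi_t&=\sigma^{-q-1}\big(-\tfrac q4g^2+4g\,y\cdot b+\tfrac12g(1-g)\big),\\
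|D\psi|^{1+\delta}&\le\big(4g\sigma^{-q-1/2}\big)^{1+\delta}\le16g\,\sigma^{-q-1},
\end{align*}
where the last line uses $(q+\frac12)(1+\delta)=q+1$. With $C_1=24\lambda+4n\Lambda+17\sqrt n$ and $q=C_1^2/\lambda$ we obtain
\[
P^-(D^2\psi)-\psi_t-\lambda|D\psi|^{1+\delta}\ge\sigma^{-q-1}\big(8\lambda-C_1g+\tfrac q4g^2\big)\ge7\lambda>\lambda .
\]
Thus $w-\psi$ cannot attain its minimum over $U$ at a point with $g>0$ and $t>t_1$. At the other points of $U$ we have $w\ge\psi$ by assumption. It follows that $w\ge\psi$ in $U$, and in particular $w(x_2,t_2)\ge\sigma(t_2)^{-q}>1$.
\end{proof}

The next two lemmas are classical, and we prove them to keep the argument complete. The first is the Krylov--Safonov growth lemma, in which there is no gradient term.

\begin{lemma}\label{lem:growth}
There is $\gamma\in(0,1)$ such that if $0\le w\in\oS(0)$ in $Q_6$ and the set $E=\{w\ge1\}\cap Q_1(0,-5)$ has measure at least $\frac12|Q_1|$, then $w\ge\gamma$ in $Q_1$.
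\end{lemma}

\begin{proof}
Let $K=2\cdot16^q$ and $G_M=\{M<w\le KM\}\cap Q_6$. We claim that there is $c>0$ such that $|G_M|\ge c$ whenever $\inf_{Q_1}w<M<1$. This suffices: the sets $G_M$ with $M=K^{-1},\dots,K^{-N}$ are disjoint, so $\inf_{Q_1}w\ge K^{-N}$ as soon as $Nc>|Q_6|$.

Fix $z=(x,t)\in E$. The paraboloid $\{(y,s):|y-x|_\infty^2\le s-t,\ s\le0\}$ is a compact subset of $Q_6$ which contains $Q_1$. Let $t+\ell^2$ be the first time at which it meets $\{w\le M\}$. Then $\ell^2<6$, and $\ell>0$ because $w(z)>M$. Since $1+2\sqrt6<6$, the function
\[
\tilde w(\xi,\tau)=w(x+\ell\xi,t+\ell^2\tau)/M
\]
is defined for $|\xi|_\infty<2$ and $0\le\tau\le1$. By the choice of $\ell$ we have $\tilde w>1$ in $\Pi=\{|\xi|_\infty^2\le\tau<1\}$, while $\tilde w(\xi_2,1)\le1$ for some $|\xi_2|_\infty\le1$. By Lemma \ref{lem:barrier} with $r=\frac14$, there must be $\xi_1\in B_{1/4}$ with $\tilde w(\xi_1,\frac12)<16^q$. The cube $Q_{1/4}(\xi_1,\frac12)$ lies in $\Pi$, so \eqref{abp} shows that $1<\tilde w\le K$ on a subset of $\Pi$ of measure at least $4^{-n-2}\mu$. Scaling back,
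\[
|G_M\cap R_\ell(z)|\ge4^{-n-2}\mu\,\ell^{n+2},
\]
where $R_\ell(z)$ is the ball of center $z$ and radius $\ell$ in the metric $\max\{|y-x|_\infty,|s-t|^{1/2}\}$.

By Vitali's covering lemma, there are countably many disjoint balls $R_{\ell_i}(z_i)$ of this kind such that the balls $R_{5\ell_i}(z_i)$ cover $E$. Hence
\[
\tfrac12|Q_1|\le|E|\le C\sum_i\ell_i^{n+2}\le C'|G_M|,
\]
which is the claim.
\end{proof}

\begin{lemma}\label{lem:holder}
There is $\alpha\in(0,1)$ such that if $v\in S(1+p^2)$ and $0\le v\le1$ in $Q_1$, then $\omega(r):=\osc_{Q_r}v\le8r^\alpha$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Fix $r$. After replacing $v$ by $1-v$ if necessary, we have $v-m\ge\omega(r)/2$ on at least half of $Q_{r/6}(0,-5r^2/36)$, where $m=\inf_{Q_r}v$. Define in $Q_r$
\[
w=\Gamma(v-m)+t+r^2\ge0,\qquad\text{where}\quad\Gamma(s)=\lambda(1-e^{-s/\lambda}).
\]
A function $\varphi$ touching $w$ from below is locally of the form $\Gamma(\chi-m)+t+r^2$, where $\chi$ touches $v$ from below. At the contact point $0<\Gamma'\le1$ and $\lambda\Gamma''=-\Gamma'$, whence
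\[
P^-(D^2\varphi)-\varphi_t\le\Gamma'\cdot\big(P^-(D^2\chi)-\chi_t-|D\chi|^2\big)-1\le0 .
\]
Thus $w\in\oS(0)$. Since $e^{-1/\lambda}s\le\Gamma(s)\le s$ on $[0,1]$, Lemma \ref{lem:growth} gives, after rescaling,
\[
v-m+r^2\ge w\ge c\,\omega(r)\quad\text{in }Q_{r/6},\qquad\text{where}\quad c=\tfrac12\gamma e^{-1/\lambda}<\tfrac12 .
\]
Hence $\omega(r/6)\le(1-c)\omega(r)+r^2$, and so $\omega(r/6)+3(r/6)^2\le(1-c)(\omega(r)+3r^2)$. By iteration $\omega(6^{-k})\le4(1-c)^k$, and the lemma follows with $6^{-\alpha}=1-c$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:power}}]
Take $q,\delta$ from Lemma \ref{lem:barrier} and $\alpha$ from Lemma \ref{lem:holder}. Define $\kappa\in(0,1)$, $H$ and $\eps$ by
\[
8\kappa^\alpha=\tfrac12\,4^{-q},\qquad H=2\cdot4^q\kappa^{-2q},\qquad\eps=\frac{\lambda}{2H}.
\]
With the convention $\oQ_0=\{(0,0)\}$, the inequality
\[
\max_{\oQ_{1-2^{-k}}}u\ge4^{qk}H
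\]
holds for $k=0$. It fails for all large $k$, because $u$ is bounded on $\oQ_1$. Let $k$ be the largest integer for which it holds, and let $z_1=(x_1,t_1)$ be a point where this maximum is attained. Put $\ell=2^{-k-1}$ and $M=H\ell^{-2q}=4^{q(k+1)}H$. Since $z_1\in\oQ_{1-2\ell}$, we have $Q_\ell(z_1)\subset\oQ_{1-\ell}$, and the choice of $k$ gives
\[
u(z_1)\ge4^{-q}M\qquad\text{and}\qquad u\le M\quad\text{in }Q_\ell(z_1).
\]

The function $v(x,t)=u(x_1+\ell x,t_1+\ell^2t)/M$ therefore satisfies $0\le v\le1$ in $Q_1$ and $v(0,0)\ge4^{-q}$. By the choice of $\delta$ we have $\ell^{1-\delta}M^\delta=H^\delta$, whatever the value of $k$. So by \eqref{scale}, $v\in S(f)$ with
\[
f(p)=\eps\Big(\frac{\ell^2}{M}+H^\delta p^{1+\delta}\Big)\le\frac12(1+p^{1+\delta})\le1+p^2 .
\]
Lemma \ref{lem:holder} yields $v\ge4^{-q}-8\kappa^\alpha=\frac12\,4^{-q}$ in $Q_\kappa$. In particular,
\[
u(\cdot,t_1)\ge\tfrac12\,4^{-q}M=(\kappa\ell)^{-2q}\qquad\text{in }B_{\kappa\ell}(x_1).
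\]
Since $\eps\le\lambda$ and $\frac12\le T-t_1\le2$, Lemma \ref{lem:barrier} applies to $u$ with $r=\kappa\ell$ and $t_2=T$. It gives $u(x,T)>1$ for $|x|_\infty\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $\eps,\delta,H$ be as in Theorem \ref{thm:power}, and let $L$ be given by Lemma \ref{lem:scaling}. Suppose that
\[
A>0,\qquad0<\rho\le\frac1{L\eta(A)},\qquad|x-x_0|_\infty\le\rho,\qquad\frac{\rho^2}{2}\le t-t_0\le\rho^2,
\]
and that $u\ge0$ solves \eqref{ext} in $V=\{y:|y-x_0|_\infty<2\rho\}\times(t_0-4\rho^2,t]$. By Lemma \ref{lem:scaling} we may apply Theorem \ref{thm:power} to the rescaled function in \eqref{scale}, and we find that
\begin{equation}\label{twopoint}
u(x_0,t_0)\ge HA\quad\Longrightarrow\quad u(x,t)>A .
\end{equation}

Now let $u$ and $\rho$ be as in the theorem, with $C=\max\{H,L\Lambda_0\eta(1/H)\}$. Take $A=u(x_0,t_0)/H$ and $(x,t)\in A^+_\rho(x_0,t_0)$. By (P3),
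\[
L\eta(A)\le C\eta(u(x_0,t_0))\le1/\rho .
\]
The conditions on $x$ and $t$ hold because $c_n\le1$. Finally, $Q_2$ is the product of a cube and an interval and contains both $Q_{2\rho}(x_0,t_0)$ and $(x,t)$, so it contains $V$. Hence \eqref{twopoint} gives $u(x_0,t_0)<Hu(x,t)$.
\end{proof}

It remains to derive the corollary. The chaining in part (iii) follows the idea of \cite{AJ}.

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
(i) Take $C\ge L$, so that $\rho\le\frac12$. Apply \eqref{twopoint} with $A=u(0,0)$, with $(x,t)$ as the earlier point and with $(0,0)$ as the later one. The cylinder $V$ lies in $Q_2$. The conclusion $u(0,0)>A$ is false, so $u(x,t)<Hu(0,0)$.

(ii) We may assume that $N=\|u\|_{L^\infty(Q_2)}>0$ and $s\le t$. Put $A=2N$, $\rho=1/(L\eta(A))$ and $d=|x-y|+|t-s|^{1/2}$. By Lemma \ref{lem:scaling}, the rescaling \eqref{scale} of $u+N$ around $(x,t)$ satisfies the assumptions of Lemma \ref{lem:holder}. For $d<\rho$ this gives
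\[
|u(x,t)-u(y,s)|\le8A(d/\rho)^\alpha,
\]
and for $d\ge\rho$ the same bound is trivial. Now $A\rho^{-\alpha}\le A/\rho=L\phi(2N)\le C\phi(N)$ by (P3), and $d\le C(|x-y|+|t-s|)^{1/2}$. The claim follows with $\beta=\alpha/2$.

(iii) Suppose first that $a=u(0,0)>0$. For $j\in\mathbb Z$ put $A_j=H^ja$ and $\rho_j=1/(L\eta(A_j))\le\frac12$. Since $\phi$ is increasing,
\begin{equation}\label{step}
\int_{A_j}^{A_{j+1}}\frac{ds}{\phi(s)}\le\frac{HA_j}{\phi(A_j)}=HL\rho_j .
\end{equation}
Let $r_k=\rho_{-1}+\dots+\rho_{-k}$ and $T_k=\rho_{-1}^2+\dots+\rho_{-k}^2$, with $r_0=T_0=0$. As long as $r_{k-1}<1$ we have $r_k\le2$ and $T_k\le r_k/2\le1$, so the cylinders needed in \eqref{twopoint} lie in $Q_4(0,1)$. By induction, $u(\cdot,T_k)\ge A_{-k}$ in $\overline B_{r_k}$. If there is a first $k$ with $r_k\ge1$, we take $t_1=T_k$, and \eqref{step} gives
\[
\int_{\inf_{B_1}u(\cdot,t_1)}^{a}\frac{ds}{\phi(s)}\le2HL .
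\]
Otherwise \eqref{step} gives $\int_0^a ds/\phi(s)\le HL$, and the same bound holds with $t_1=T_1$.

Next let instead $r_k=\rho_0+\dots+\rho_{k-1}$ and $T_k=\rho_0^2+\dots+\rho_{k-1}^2$. The contrapositive of \eqref{twopoint} gives inductively $u(\cdot,-T_k)\le A_k$ in $\overline B_{r_k}$, as long as $r_{k-1}<1$. We take $t_2=T_k$ for the first $k$ with $r_k\ge1$. If there is no such $k$, then $\int_a^\infty ds/\phi(s)\le HL$ and we take $t_2=T_1$. In both cases
\[
\int_a^{\sup_{B_1}u(\cdot,-t_2)}\frac{ds}{\phi(s)}\le2HL .
\]
We add the two estimates and note that $t_1,t_2\ge\min\{\rho_{-1}^2,\rho_0^2\}\ge1/(C\eta(a)^2)$ by (P3).

If $u(0,0)=0$, we apply the result to $u+\nu$, let $\nu\downarrow0$ along a sequence for which $t_1$ and $t_2$ converge, and use the continuity of $u$ and Fatou's lemma.
\end{proof}

\end{document}
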